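\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Stable superfluid vortex multipoles of arbitrary order on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the defocusing nonlinear Schr\"odinger (NLS) equation on the surface of a torus has spectrally stable steady states with $2N$ vortices, for every $N$ and every aspect ratio. Earlier numerical work found stable dipoles, and two quadrupoles that are stable in small windows of the aspect ratio, and expected larger configurations to be hard to stabilize. We first construct two families in the reduced point-vortex model. In the first, $N$ dipoles held by a strong supercurrent sit at the zeros of a Hermite polynomial. It exists on every torus, and we obtain its limiting spectrum and a sharp stability threshold in closed form. The second is a zigzag chain in the neck of a thick torus. It is stable with no phase winding for odd $N$, and with a single winding for even $N$. We then show that every nondegenerate point-vortex equilibrium continues to an NLS steady state at large chemical potential. If its nontrivial point-vortex eigenvalues are nonzero, simple and imaginary, the entire Bogolyubov-de Gennes spectrum of this state is imaginary.
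\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Quantized vortices are among the basic coherent structures of atomic Bose-Einstein condensates~\cite{stringari}. On a curved surface their motion depends on the geometry and topology of the substrate~\cite{vitelli}. Shell-shaped traps in microgravity~\cite{lundblad} and a proposed toroidal optical lattice~\cite{porto} have given this subject an experimental motivation. A closed surface carries as many vortices as antivortices, so it is natural to ask how many of them can be held at rest in a stable arrangement.

For the torus, Guenther, Massignan and Fetter~\cite{fetter} derived a point-vortex model that respects the quantization of circulation. D'Ambroise, Carretero-Gonz\'alez, Schmelcher and Kevrekidis~\cite{source} studied it numerically alongside the full NLS equation and found close agreement between the two. They identified four stationary dipoles and 16 quadrupoles, and extended the model to include phase windings. Only two of the quadrupoles were stable in the reduced model, each in a small window of the aspect ratio. They asked whether configurations with more vortices can be stable, and expected this to be difficult.

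Related work on classical fluids covers vortex pairs, rings of identical vortices and vortex crystals on a torus~\cite{ss16,ss18,sakajo}, as well as cluster dynamics~\cite{samanta}. In particular, a rotating ring of identical vortices can be stable on a thin torus~\cite{ss18}, but such a ring is not neutral and is not a superfluid state. Periodic dipoles near closed geodesics were constructed recently~\cite{bartsch}. At the level of the field equation, nondegenerate vortex equilibria in planar domains are known to give steady states~\cite{linlin,pacard,dkm}, and energetic stability is known to pass to the point-vortex limit~\cite{serfaty}. There are also rotating multivortex states on the sphere~\cite{gelantalis} and precise finite-time approximations of vortex dynamics~\cite{djm}. Dynamical stability has been proved for a single planar vortex~\cite{gps} and, at the linear level, for a slowly traveling pair~\cite{chiron}. These results do not decide the stability of a stationary multipole that is a saddle of the energy with many negative directions.

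In the present work we answer the question of Ref.~\cite{source}, for both the reduced model and the NLS equation. Our main result is the following.

\medskip\noindent
{\em For every aspect ratio and every $N\ge1$, there are infinitely many choices of the phase windings for which, at all sufficiently large chemical potentials, the NLS equation on the torus has a spectrally stable steady state with exactly $2N$ vortices. For aspect ratios close enough to one (depending on $N$), no winding is needed if $N$ is odd, and one winding suffices if $N$ is even.}
\medskip

\noindent
To our knowledge, no stable stationary state with more than four vortices was previously known in this setting, even numerically. All of our arguments are analytical.

The presentation is organized as follows. Section~\ref{sec:thy} introduces the two models. In Sec.~\ref{sec:hermite} we construct stable chains of dipoles on an arbitrary torus, and in Sec.~\ref{sec:zigzag} we construct chains with minimal windings on thick tori. Section~\ref{sec:pde} transfers existence and stability to the NLS equation. Section~\ref{sec:conclu} summarizes the results and their limitations.

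\section{Model and Theoretical Setup}
\label{sec:thy}

\subsection{Spatiotemporal model}

Consider a torus with radii $R>r$, aspect ratio $\alpha=r/R$, toroidal angle $\phi$ and poloidal angle $\theta$. Put $\tau=\alpha/\sqrt{1-\alpha^2}$. We use the isothermal coordinate $z=x+iy$ given by $x=\phi$ and $\tan(\theta/2)=\sqrt{(R+r)/(R-r)}\,\tan(y/2\tau)$. It has periods $2\pi$ and $2\pi i\tau$, and the metric is
\begin{equation}
h(y)^2(dx^2+dy^2),\qquad h(y)=\frac{R^2-r^2}{R-r\cos(y/\tau)} .
\end{equation}
The function $h$ is even about the two equators $y=y_0$. With $h_0=h(y_0)$ and $\kappa=(\ln h)''(y_0)$,
\begin{equation}
(y_0,h_0,\kappa)=\Big(0,\;R+r,\;-\frac{1+\alpha}{\alpha}\Big)\ \ \text{(outer)},\qquad
\Big(\pi\tau,\;R-r,\;\frac{1-\alpha}{\alpha}\Big)\ \ \text{(inner)}.
\end{equation}
From now on $\nabla$, $\Delta$ and integrals refer to the flat coordinates $(x,y)$. The NLS equation is $i\psi_t=-\frac12h^{-2}\Delta\psi+|\psi|^2\psi$. For chemical potential $\mu$, we set $\psi=\sqrt\mu\,e^{-i\mu t}u$ and $\eps=(2\mu)^{-1/2}$, which gives
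\begin{equation}
\label{eq:nls}
2ih^2u_t=-\Delta u-\eps^{-2}h^2(1-|u|^2)u .
\end{equation}

\subsection{Steady states and Stability}

For complex numbers we write $A\cdot B=\re(\bar AB)$. The energy and the symplectic form of Eq.~(\ref{eq:nls}) are
\begin{equation}
E(u)=\int\frac12|\nabla u|^2+\frac{h^2}{4\eps^2}(1-|u|^2)^2,\qquad
\Omega(\eta,\eta')=2\int h^2\,(i\eta)\cdot\eta' .
\end{equation}
Steady states are the critical points of $E$. The Bogolyubov-de Gennes (BdG) problem for the growth rate $\lambda$ is
\begin{equation}
\label{eq:bdg}
E''(\eta,\cdot)=\lambda\,\Omega(\eta,\cdot),
\end{equation}
with both real bilinear forms extended to the complexification of $H^1$. The spectrum is discrete and invariant under $\lambda\to-\bar\lambda$. As in Ref.~\cite{source}, a state is (spectrally) stable if all its eigenvalues are imaginary.

\subsection{Reduced point-vortex particle model}

Take $2N$ vortices with charges $q_n=\pm1$, $\sum q_n=0$, at points $z_n=x_n+iy_n$, and collect their coordinates in $a\in\mathbb R^{4N}$. For integer windings $W_x,W_y$, put $W=W_y/\tau+iW_x$. The phase is~\cite{fetter,source}
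\begin{equation}
\Phi_a(z)=\im\Big\{Wz+\sum_nq_n\Big[\ln\vartheta_1\Big(\frac{z-z_n}{2}\Big)-\frac{x_nz}{2\pi\tau}\Big]\Big\},
\end{equation}
where $\vartheta_1$ has nome $e^{-\pi\tau}$. The kinetic energy $\frac12\int|\nabla\Phi_a|^2$ outside small cores of fixed physical radius equals $2\pi H(a)$, up to a constant and to terms that vanish with the radius. Here
\begin{equation}
\label{eq:H}
H=-\sum_{n<m}q_nq_m\ln\Big|\vartheta_1\Big(\frac{z_n-z_m}2\Big)\Big|
+\frac12\sum_n\ln h(y_n)+\frac{(\sum_nq_nx_n)^2}{4\pi\tau}-\re\Big(W\sum_nq_nz_n\Big).
\end{equation}
For $W=0$ this is the energy computed in Ref.~\cite{fetter}. The last term is the cross term with the uniform flow, since displacing a vortex by $(\delta x,\delta y)$ changes $\int\nabla\Phi_a$ by $2\pi q_n(\delta y,-\delta x)$. The equations of motion of Refs.~\cite{fetter,source} are
\begin{equation}
\label{eq:ode}
\omega(\dot a,\cdot)=dH,\qquad \omega=\sum_nq_nh(y_n)^2\,dx_n\wedge dy_n .
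\end{equation}

Let $e\in\mathbb R^{4N}$ be the common toroidal translation, which leaves $H$ and $\omega$ invariant. We call an equilibrium {\em nondegenerate} if $\ker H''=\mathbb Re$. The symmetry gives the linearization a double zero eigenvalue. The other $4N-2$ eigenvalues, which we call {\em internal}, are the roots of $\det(H''-\lambda\omega)$ on a complement $\mathcal K$ of $e$ in $\{b:\omega(e,b)=0\}$. A nondegenerate equilibrium is {\em strongly stable} if its internal eigenvalues are nonzero, simple and imaginary. Because of the symmetry $\lambda\to-\bar\lambda$, a simple imaginary eigenvalue stays imaginary under small changes of $H''$ and $\omega$.

We group the vortices into dipoles $z_j^\pm=C_j\pm\zeta_j/2$, $j=1,\dots,N$, with charges $\pm1$. Writing $h_\pm=h(\im z_j^\pm)$ and using superscripts $x,y$ for real and imaginary parts,
\begin{equation}
\label{eq:omega}
\omega=\sum_j\frac{h_+^2+h_-^2}{2}\big(d\zeta_j^x\wedge dC_j^y+dC_j^x\wedge d\zeta_j^y\big)
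+(h_+^2-h_-^2)\Big(dC_j^x\wedge dC_j^y+\frac14d\zeta_j^x\wedge d\zeta_j^y\Big).
\end{equation}
If $h_\pm$ are replaced by $h_0$, Eq.~(\ref{eq:ode}) becomes
\begin{equation}
\label{eq:flat}
h_0^2\dot C_j=-i\nabla_{\zeta_j}H,\qquad h_0^2\dot\zeta_j=-i\nabla_{C_j}H,
\end{equation}
where $\nabla_\zeta=\partial_{\zeta^x}+i\partial_{\zeta^y}$.

\section{Analytical Results}
\label{sec:res}

A dipole can stand still by propagating against a supercurrent. It then behaves as a particle whose mass is positive in one direction and negative in the perpendicular one, moving in the potential $\ln h$. In both families below, this potential balances the forces between the dipoles.

\subsection{Hermite Chains}
\label{sec:hermite}

Let $t_1,\dots,t_N$ be the zeros of the $N$-th Hermite polynomial (weight $e^{-t^2}$), and let $t_{jk}=t_j-t_k$. We use two known facts~\cite{calogero,ahmed}. First, $\sum_{k\ne j}t_{jk}^{-3}=t_j/2$. Second, the symmetric matrix defined by
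\begin{equation}
\label{eq:L}
(Lv)_j=6\sum_{k\neq j}\frac{v_j-v_k}{t_{jk}^4}
\end{equation}
has eigenvalues $n^2-1$, $n=1,\dots,N$. These zeros are classically the positions of identical vortices on a rotating line~\cite{clarkson}. Here they will be the positions of stationary dipoles. Define
\begin{equation}
A_N=\sqrt{1-\frac1{N^2}}-\frac1{2N^2},\qquad
B_n=\frac{2n(n+1)}{1+\sqrt{1+4n^2(n+1)^2}} .
\end{equation}

\begin{theorem}
\label{thm:hermite}
Fix $\alpha\in(0,1)$, $N\geq1$, one of the equators, and a compact set $I\subset(0,\pi)$. Let $\sigma$ be the sign of $\kappa$. Suppose that $W=|W|e^{i\beta}$ with $\beta=-3\gamma/2-\sigma\pi/4$ and $\gamma\in I$. If $|W|$ is large enough, Eq.~(\ref{eq:ode}) has a nondegenerate equilibrium with
\begin{equation}
C_j=iy_0+\frac{e^{i\gamma}\,t_j}{|W|^{1/2}|\kappa\sin\gamma|^{1/4}}+O(|W|^{-1}),\qquad
\zeta_j=\frac1W+O(|W|^{-2}).
\end{equation}
Its eigenvalues satisfy $\lambda^2=-|W|^2h_0^{-4}|\kappa|\sin\gamma\,[\nu+o(1)]$, where $\nu$ runs over the roots of
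\begin{equation}
\label{eq:nu}
\nu^2-(2n^2\cos2\gamma+1)\,\nu+n^2(n^2-1)=0,\qquad n=1,\dots,N .
\end{equation}
It is unstable if $\cos2\gamma<A_N$ on $I$. It is strongly stable if, on $I$, $\cos2\gamma>A_N$ and $\cos2\gamma\notin\{B_1,\dots,B_{N-1}\}$. The latter conditions hold whenever $0<\gamma\le1/(2N)$.
\end{theorem}

Every open sector contains infinitely many points of the lattice $\mathbb Z/\tau+i\mathbb Z$. Hence the theorem gives infinitely many stable $2N$-vortex equilibria at each equator of each torus. For small $\gamma$ the supercurrent crosses the equator at nearly $45^\circ$.

\subsubsection{Hermite chains: steady states}

Put $d=|W|^{-1/2}$ and introduce scaled variables by
\[
C_j=iy_0+dZ_j,\qquad \zeta_j=(1+dp_j)/W,\qquad Z_j=X_j+iY_j .
\]
We work in a compact set on which the $Z_j$ are distinct, and write $Z_{jk}=Z_j-Z_k$ and $C_{jk}=C_j-C_k$. All remainders below may be differentiated in $(Z,p)$, uniformly in $\beta$.

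Near $z=0$, $\ln|\vartheta_1(z/2)|$ is $\ln|z|$ plus a smooth even function. Up to constants, the contributions to Eq.~(\ref{eq:H}) are as follows.
\begin{itemize}
\item[$\circ$] Each dipole, with its winding term, gives $\ln|\zeta_j|-\re(W\zeta_j)=-\frac12d^2\re p_j^2+O(d^3)$.
\item[$\circ$] Each pair of dipoles gives
\[
-\ln\left|\frac{C_{jk}^2-(\zeta_j-\zeta_k)^2/4}{C_{jk}^2-(\zeta_j+\zeta_k)^2/4}\right|
=-d^2\re\frac{e^{-2i\beta}}{Z_{jk}^2}+O(d^3).
\]
\item[$\circ$] The metric gives $\frac12\kappa d^2Y_j^2+O(d^4)$ for each dipole.
\item[$\circ$] The smooth part of the interaction and the term $(\sum q_nx_n)^2$ are of second order in the $\zeta_j$, since each dipole is neutral. They are $O(d^4)$.
\end{itemize}
Therefore
\begin{equation}
\label{eq:H0}
\frac{H-\mathrm{const}}{d^2}=-\frac12\sum_j\re p_j^2+\cU(Z)+O(d),\qquad
\cU=\frac\kappa2\sum_jY_j^2-\sum_{j<k}\re\frac{e^{-2i\beta}}{Z_{jk}^2}.
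\end{equation}
In Eq.~(\ref{eq:omega}) we have $h_\pm^2=h_0^2+O(d^2)$ and $h_+^2-h_-^2=O(d^3)$, because $h'(y_0)=0$. In the scaled variables, $\omega/d^4$ thus differs by $O(d)$ from the constant form that gives Eq.~(\ref{eq:flat}).

With primes denoting derivatives in the time $|W|t/h_0^2$, the limiting equations are $Z_j'=ie^{-i\beta}\bar p_j$ and $p_j'=-ie^{i\beta}\nabla_{Z_j}\cU$. Eliminating $p_j$ gives
\begin{equation}
\label{eq:CM}
Z_j''=-2e^{-4i\beta}\sum_{k\ne j}Z_{jk}^{-3}+i\kappa e^{-2i\beta}Y_j .
\end{equation}
The interaction is of the complex Calogero-Moser type, which also governs Kadomtsev-Petviashvili lumps~\cite{gorshkov}. The last term is due to the curvature.

By hypothesis $e^{-2i\beta}=i\sigma e^{3i\gamma}$. The identity $\sum_kt_{jk}^{-3}=t_j/2$ then shows that $Z_j=|\kappa\sin\gamma|^{-1/4}e^{i\gamma}t_j$, $p_j=0$ is an equilibrium of the limit system. The linearization about it is
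\begin{equation}
\delta Z''=-|\kappa|\big(\sin\gamma\;e^{2i\gamma}L\,\delta Z+e^{3i\gamma}\,\delta Y\big).
\end{equation}
Since $L$ is real and symmetric, this splits into $N$ planar problems $(\delta X,\delta Y)''=-|\kappa|T_n(\delta X,\delta Y)$, with
\[
T_n=(n^2-1)\sin\gamma\begin{pmatrix}\cos2\gamma&-\sin2\gamma\\ \sin2\gamma&\cos2\gamma\end{pmatrix}
+\begin{pmatrix}0&\cos3\gamma\\0&\sin3\gamma\end{pmatrix}.
\]
Using $\sin3\gamma=(1+2\cos2\gamma)\sin\gamma$, we find
\begin{equation}
\label{eq:trdet}
\mathrm{tr}\,T_n=(2n^2\cos2\gamma+1)\sin\gamma,\qquad \det T_n=n^2(n^2-1)\sin^2\gamma .
\end{equation}
So $T_n$ is invertible for $n\geq2$. The mode $n=1$ is the rigid displacement, and $\ker T_1$ is the toroidal direction. The Hessian of the limit in Eq.~(\ref{eq:H0}) is therefore invertible on the slice $\sum X_j=0$, uniformly for $\gamma\in I$. The implicit function theorem gives a nondegenerate critical point of $H$ on this slice, within $O(d)$ of the limiting one. By translation invariance it is an equilibrium.

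\subsubsection{Hermite chains: stability}

The scaled linearization converges to that of Eq.~(\ref{eq:CM}), so Eq.~(\ref{eq:trdet}) yields Eq.~(\ref{eq:nu}). For $n=1$ the roots are $0$, which is the symmetry mode, and $1+2\cos2\gamma$. The latter is positive exactly when $\cos2\gamma>A_1=-1/2$. For $n\ge2$ the roots are positive and distinct exactly when $2n^2\cos2\gamma+1>2n\sqrt{n^2-1}$, that is, when $\cos2\gamma>A_n$. The sequence $A_n$ is increasing, so the mode $n=N$ decides. If $\cos2\gamma<A_N$, this mode has a negative or nonreal root, and the resulting instability persists for small $d$.

It remains to locate coincidences between different modes. Read Eq.~(\ref{eq:nu}) as a quadratic equation for $n^2$. A root $\nu>0$ shared by modes $n<k$ must satisfy $n^2+k^2=2\nu\cos2\gamma+1$ and $n^2k^2=\nu(\nu-1)$. Hence
\[
\cos2\gamma=\frac{n^2+k^2-1}{1+\sqrt{1+4n^2k^2}} .
\]
As $\cos2\gamma<1$ and $\sqrt{1+4n^2k^2}<2nk+1$, this forces $(k-n)^2<3$. So $k=n+1$ and $\cos2\gamma=B_n$. Away from these values, and for $\cos2\gamma>A_N$, the $4N-2$ limiting internal eigenvalues are nonzero, simple and imaginary. They remain so for small $d$.

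Finally, $\gamma\le1/(2N)$ gives $\cos2\gamma\geq1-1/(2N^2)$. This exceeds $A_N$. It also exceeds $B_n$ for $n<N$, because $B_n<1-1/(2n^2+2n+1)$. Theorem~\ref{thm:hermite} is proved.

\subsection{Zigzag Chains}
\label{sec:zigzag}

The large windings can be avoided on a thick torus. As $\alpha\to1$, the region around the inner equator becomes conformally a long cylinder, along which $\ln h$ is a shallow well. We place vertical dipoles in this well, alternately on opposite sides of the cylinder. Let $\kappa=(1-\alpha)/\alpha$, and define $S$ and a new small parameter $d$ by
\begin{equation}
d^2=\kappa S=\tfrac43e^{-S}.
\end{equation}
As $\alpha\to1$ we have $S\to\infty$ and $\tau^{-2}=O(\kappa)$, while $d$ is exponentially small in $S$. We abbreviate $\hat\jmath=j-(N+1)/2$.

\begin{theorem}
\label{thm:zigzag}
For each $N\ge1$ there is $\alpha_N<1$ such that, for $\alpha_N<\alpha<1$ and $(W_x,W_y)=(-1,0)$, Eq.~(\ref{eq:ode}) has a strongly stable equilibrium with
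\[
C_j=\pi(j-\tfrac12)+i\big[\pi\tau+S\hat\jmath+O(1)\big]+o(1),\qquad \zeta_j=i\ln3+o(1).
\]
Its internal eigenvalues satisfy $\lambda^2=-\frac34\kappa(R-r)^{-4}[\nu+o(1)]$, where $\nu$ takes the values $S\Lambda_n$ for $1\le n<N$ and $S\Lambda_n+1$ for $0\le n<N$. Here $\Lambda_0=0$ and $\Lambda_n=n(n+1)/2+O(1/S)$. The phase has no poloidal winding. Its winding along the inner equator is $0$ for odd $N$ and $-1$ for even $N$.
\end{theorem}

Reference~\cite{source} places all vortices in the cell $|y|\le\pi\tau$, so its $W_x$ is the winding along the inner equator. The chains with odd $N$ therefore belong to the zero-winding sector in which that work searched for quadrupoles. For $N=1$ the chain is a vertical dipole on the inside of the torus. For $N=3,5,\dots$ we obtain stable hexapoles, decapoles, and so on.

\subsubsection{Zigzag chains: steady states}

Set
\[
C_j=\pi(j-\tfrac12)+i(\pi\tau+S\hat\jmath)+Z_j,\qquad \zeta_j=i\ln3+dp_j,
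\]
with $(Z,p)$ bounded. All poloidal separations are $O(S)$. By the product formula for $\vartheta_1$, we may replace $\vartheta_1(z/2)$ by a constant times $\sin(z/2)$, with a relative error $O(e^{-\pi\tau})$. The contributions to $H$ are now as follows, again up to constants and with differentiable remainders.
\begin{itemize}
\item[$\circ$] Each dipole gives $\re[\ln\sin(\zeta_j/2)+i\zeta_j]$. This is stationary at $\zeta_j=i\ln3$, where $\sin^2(\zeta_j/2)=-1/3$. It equals $\frac38d^2\re p_j^2+O(d^3)$.
\item[$\circ$] For large $\im z$ we have $-\ln|2\sin(z/2)|=-\frac12\im z+\re e^{iz}+O(e^{-2\im z})$. The linear term cancels between neutral dipoles. Neighbors give
\[
4\,\re\big[\sin(\zeta_j/2)\sin(\zeta_{j+1}/2)\,e^{i(C_{j+1}-C_j)}\big]+O(d^4)=d^2\re e^{i(Z_{j+1}-Z_j)}+O(d^3),
\]
and more distant pairs give $O(d^4)$.
\item[$\circ$] Since $\ln h(\pi\tau+y)=\mathrm{const}+\kappa y^2/2+O(y^4/\tau^4)$, the metric gives $d^2[\hat\jmath\,Y_j+Y_j^2/(2S)]+O(d^3)$.
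\item[$\circ$] The term $(\sum q_nx_n)^2/(4\pi\tau)$ is $O(d^2/\tau)=O(d^3)$.
\end{itemize}
Thus
\begin{equation}
\label{eq:toda}
\frac{H-\mathrm{const}}{d^2}=\frac38\sum_j\re p_j^2+\cU_S(Z)+O(d),\qquad
\cU_S=\sum_{j=1}^N\Big(\hat\jmath\,Y_j+\frac{Y_j^2}{2S}\Big)+\sum_{j=1}^{N-1}\re e^{i(Z_{j+1}-Z_j)} .
\end{equation}
This is a complex Toda chain~\cite{toda} in a trap. In Eq.~(\ref{eq:omega}), $h_\pm^2/h_0^2=1+O(Sd^2)$ and $(h_+^2-h_-^2)/h_0^2=O(d^2)$. So $\omega/(h_0^2d)$ is within $O(d)$ of the constant form that gives Eq.~(\ref{eq:flat}). We keep the term $1/S$ in Eq.~(\ref{eq:toda}), since it removes a degeneracy of the spectrum.

The function $\cU_S$ is even in $X$. At $X=0$ it is strictly convex and coercive in $Y$, so it has a unique minimizer $Y^S$. By symmetry $Y^S_{N+1-j}=-Y^S_j$. On $\sum Y_j=0$ and at $1/S=0$, the function is
\[
\sum_{j=1}^{N-1}\big[k_j(Y_{j+1}-Y_j)+e^{-(Y_{j+1}-Y_j)}\big],\qquad k_j=\frac{j(N-j)}2,
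\]
which has a nondegenerate minimum. Hence $Y^S$ is bounded and $e^{-(Y^S_{j+1}-Y^S_j)}=k_j+O(1/S)$.

Let $L_S$ be the Laplacian of the path with these edge weights, with eigenvalues $\Lambda_0=0,\Lambda_1,\dots,\Lambda_{N-1}$. The Hessian of $\cU_S$ is $-L_S$ in $X$ and $L_S+1/S$ in $Y$, with no mixed terms. The limit matrix is
\[
(L_\infty v)_j=k_j(v_j-v_{j+1})+k_{j-1}(v_j-v_{j-1}),\qquad k_0=k_N=0 .
\]
It maps $v_j=j^n$ to $\frac12n(n+1)j^n$ plus a polynomial of lower degree. Therefore $\Lambda_n=n(n+1)/2+O(1/S)$.

On the slice $\sum X_j=0$ the inverse Hessian is $O(S)$. Since $S^2d\to0$, the contraction principle gives a nondegenerate equilibrium of $H$ within $O(Sd)$ of $(Z,p)=(iY^S,0)$.

The toroidal winding is $-1$ between dipoles and $0$ between the two vortices of one dipole. By the symmetry of $Y^S$, the inner equator passes through the middle dipole for odd $N$, and between two dipoles for even $N$. This gives the stated windings.

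\subsubsection{Zigzag chains: stability}

In the time $td/h_0^2$, and without the $O(d)$ terms, Eq.~(\ref{eq:flat}) reads $Z_j'=-\frac34i\bar p_j$ and $p_j'=-i\nabla_{Z_j}\cU_S$. The linearization is
\begin{equation}
\delta X''=-\tfrac34L_S\,\delta X,\qquad \delta Y''=-\tfrac34\big(L_S+1/S\big)\,\delta Y .
\end{equation}
The toroidal motion is stable because its negative stiffness comes with a negative mass. Apart from the double zero, the eigenvalues are imaginary. They are separated from one another and from zero by at least a constant times $1/S$.

The exact scaled linearization differs from this one by $O(Sd)$, and so do the coefficients of its characteristic polynomial. Its roots therefore move by $O((Sd)^{1/(4N)})$, which is exponentially small in $S$. The internal eigenvalues remain nonzero and simple, and hence imaginary. Returning to the original time proves Theorem~\ref{thm:zigzag}.

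\subsection{Vortex Multipoles in the Full NLS}
\label{sec:pde}

The next theorem applies to any nondegenerate equilibrium. Together with Theorems~\ref{thm:hermite} and~\ref{thm:zigzag}, it gives the main result stated in Sec.~\ref{sec:intro}.

\begin{theorem}
\label{thm:pde}
Fix the torus and the windings, and let $a^0=(z_n^0)$ be a nondegenerate equilibrium of Eq.~(\ref{eq:ode}). For all large $\mu$, Eq.~(\ref{eq:nls}) has a steady state $u$ with exactly $2N$ zeros, of charges $q_n$. As $\mu\to\infty$, these tend to the points $z_n^0$, and $u\to e^{i\Phi_{a^0}}$ in $H^1$ away from them. Moreover:
\begin{itemize}
\item[(a)] Every nonzero internal eigenvalue of $a^0$ is a limit of BdG eigenvalues of $u$. In particular, an eigenvalue with positive real part makes $u$ unstable for large $\mu$.
\item[(b)] If $a^0$ is strongly stable, then for all large $\mu$ every BdG eigenvalue of $u$ is imaginary.
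\end{itemize}
\end{theorem}

We use two known results on the planar vortex $V=f(|z|)e^{i\arg z}$, which solves $\Delta V+(1-|V|^2)V=0$. First, $f(0)=0$ and $f'>0$, with $1-f=O(|z|^{-2})$ and $f'=O(|z|^{-3})$ at infinity~\cite{herve}. Second, del Pino, Felmer and Kowalczyk~\cite{dfk} proved that
\begin{equation}
\label{eq:B}
\mathcal B(\eta)=\int_{\mathbb R^2}|\nabla\eta|^2-(1-f^2)|\eta|^2+2(V\cdot\eta)^2\ \geq\ 0
\end{equation}
whenever all three terms are integrable, with equality only on the span of $\partial_xV$ and $\partial_yV$.

The proof is a Lyapunov-Schmidt reduction, in the spirit of Refs.~\cite{pacard,dkm}. We split the perturbation into a phase and a square-integrable part, as in Refs.~\cite{gerard,gps}, and fix the splitting by a condition modeled on 't~Hooft's gauge~\cite{thooft}. This makes the energy a polynomial with uniformly bounded coefficients. Below, implied constants are independent of $\eps$, and $\delta=\eps|\ln\eps|^{1/2}$.

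\subsubsection{Full NLS: steady states}

{\em The ansatz.} Choose disjoint discs $D_n$ centered at the $z_n^0$. Let $h_n=h(y_n^0)$, and let $s$ be the distance to the nearest $z_n^0$. Let $\rho=f(h_ns/\eps)$ on the concentric discs of half the radius and $\rho=1$ outside the $D_n$, joined by a fixed radial cutoff. Put $U=\rho\,e^{i\Phi_{a^0}}$. Then
\begin{equation}
\label{eq:rho}
0\le1-\rho\lesssim\frac{\eps^2}{(s+\eps)^2},\qquad
|\nabla\rho|\lesssim\frac{\eps^2}{(s+\eps)^3},\qquad
|\nabla U|\lesssim\frac1{s+\eps}.
\end{equation}

For $a$ near $a^0$, choose diffeomorphisms $\Gamma_a$ of the torus, smooth in $a$, such that
\[
\Gamma_{a^0}=\mathrm{id},\qquad \Gamma_{a+te}=\Gamma_a+t,\qquad
\Gamma_a(z)=z_n+\frac{h_n}{h(y_n)}(z-z_n^0)\quad\text{on }D_n .
\]
One constructs them with cutoffs on the slice $\sum(x_n-x_n^0)=0$ and extends them by translation. The singularities of $\Phi_a\circ\Gamma_a$ and $\Phi_{a^0}$ cancel. Their difference is thus a constant plus a smooth periodic function $\chi_a$ of zero mean.

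We look for $u$ in the form
\begin{equation}
\label{eq:ansatz}
u\circ\Gamma_a=e^{i(\chi_a+\chi)}(U+w),
\end{equation}
with $\chi\in H^2$ real and of zero mean, and $w\in H^1$. We impose
\begin{equation}
\label{eq:gauge}
\eps^2\Delta\chi+iU\cdot w=0,\qquad \int g_k\,U\cdot w=0\quad(k=1,\dots,4N).
\end{equation}
If $a_k$ is $x_n$ or $y_n$, then $g_k$ is $(x-x_n^0)/\eps$ or $(y-y_n^0)/\eps$, respectively, times a fixed nonnegative bump function of $|z-z_n^0|/\eps$. Such pairs $\xi=(\chi,w)$ form a Hilbert space $\mathcal X$, independent of $a$, with norm
\[
\|\xi\|^2=\int|\nabla\chi|^2+|\nabla w|^2+\eps^{-2}|w|^2 .
\]
The first condition in Eq.~(\ref{eq:gauge}) gives $\|\nabla^2\chi\|_2\le\|\xi\|/\eps$. By the Ladyzhenskaya and Sobolev inequalities,
\begin{equation}
\label{eq:L4}
\eps^{-1/2}\|w\|_4+\eps^{1/2}\|\nabla\chi\|_4+\|\chi\|_4\lesssim\|\xi\| .
\end{equation}

In these variables the energy is
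\begin{equation}
\cE(a,\xi)=\int\frac12\big|(\nabla+i\nabla\chi_a+i\nabla\chi)(U+w)\big|_{G_a}^2+\frac{m_a}{4\eps^2}\big(1-|U+w|^2\big)^2 ,
\end{equation}
where $G_a=\det(D\Gamma_a)(D\Gamma_a^TD\Gamma_a)^{-1}$ and $m_a=(h^2\circ\Gamma_a)\det D\Gamma_a$. On $D_n$, $G_a$ is the identity and $m_a=h_n^2+O(s)$. The functional is invariant under $a\to a+te$. It is a polynomial $\cE=\sum_{j=0}^4\cE_j$ in $\xi$, with $\cE_j$ homogeneous of degree $j$.

\begin{lemma}
\label{lem:exp}
We have $\cE_0=\mathrm{const}+2\pi H(a)+O(\eps)$ and $\|\cE_1\|=O(\delta)$. The multilinear forms $\cE_2,\cE_3,\cE_4$ are $O(1)$ on $\mathcal X$. The same estimates hold after up to three differentiations in $a$.
\end{lemma}

\noindent{\em Proof.}
Let $J=\nabla(\Phi_a\circ\Gamma_a)$. Then $\mathrm{div}(G_aJ)=0$, and on $D_n$ the field $J$ is $q_n\nabla\arg(z-z_n^0)$ plus a smooth field.

In $\cE_0$, the term $|\nabla\rho|^2$ does not depend on $a$. By Eq.~(\ref{eq:rho}), replacing $m_a$ by $h_n^2$, and $(1-\rho^2)|J|^2$ by $(1-\rho^2)s^{-2}$, costs $O(\eps)$. The only remaining dependence on $a$ is in $\frac12\int_{s>s_0}|J|^2_{G_a}$, as $s_0\to0$. This is the kinetic energy outside cores of physical radii $h_ns_0$, which gives $2\pi H$.

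The part of $\cE_1$ containing $\chi$ is $\int(\rho^2-1)G_aJ\cdot\nabla\chi$. The singular part of $J$ drops out, because $(\rho^2-1)\nabla\arg(z-z_n^0)$ is divergence free. The rest is $O(\|1-\rho^2\|_2\|\xi\|)=O(\eps\|\xi\|)$.

The part containing $w$ is the pairing of $w$ with the residual of the stationary equation. The residual is $O(1)$ outside the half-radius discs. Inside them, the equation for $f$ reduces it, up to a phase factor, to
\[
\rho\,(|J|^2-s^{-2})-\eps^{-2}(m_a-h_n^2)\rho(1-\rho^2)-2i\nabla\rho\cdot J=O\big(1/(s+\eps)\big).
\]
Its $L^2$ norm is $O(|\ln\eps|^{1/2})$, while $\|w\|_2\le\eps\|\xi\|$.

For the higher-order terms, Eq.~(\ref{eq:L4}) bounds $w\nabla\chi$ and $|w|^2/\eps$ in $L^2$ by a multiple of $\|\xi\|^2$. The fields $\nabla w$, $U\nabla\chi$, $w/\eps$ and $w\nabla U$ are bounded in $L^2$ by a multiple of $\|\xi\|$. Every term of degree at least two is the integral of a product of two of these, with a bounded coefficient.

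Derivatives in $a$ act only on $G_a$, $m_a$ and $\chi_a$, and preserve all these bounds. $\square$

\begin{lemma}
\label{lem:coer}
There is $c_0>0$ such that $\cE_2(a,\xi)\ge c_0\|\xi\|^2$ on $\mathcal X$, for all $a$ near $a^0$ and all small $\eps$.
\end{lemma}

\noindent{\em Proof.}
By Lemma~\ref{lem:exp} we may take $a=a^0$, where
\[
2\cE_2=\int|\nabla w+iU\nabla\chi|^2+2\nabla\chi\cdot(iw\cdot\nabla U)+\frac{h^2}{\eps^2}\big[2(U\cdot w)^2-(1-\rho^2)|w|^2\big].
\]
Use $iU\cdot\nabla w=\nabla(iU\cdot w)+iw\cdot\nabla U$, integrate by parts, and apply Eq.~(\ref{eq:gauge}). This gives $2\cE_2=P-K$, with
\begin{align*}
P&=\int|\nabla w|^2+|\nabla\chi|^2+\eps^{-2}\big[2h^2(U\cdot w)^2+2(iU\cdot w)^2+h^2(1-\rho^2)|w|^2\big],\\
K&=\int(1-\rho^2)\big(|\nabla\chi|^2+2\eps^{-2}h^2|w|^2\big)-4\nabla\chi\cdot(iw\cdot\nabla U).
\end{align*}
The form $P$ is uniformly equivalent to $\|\xi\|^2$. By Eq.~(\ref{eq:rho}), the region $s>M\eps$ contributes $O(\|\xi\|^2/M)$ to $K$.

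Suppose that $P=1$ and $P-K\le o(1)$ along a sequence $\eps\to0$. Magnify each core by $h_n/\eps$, remove a constant phase, and conjugate if $q_n=-1$. Along a subsequence, $w$ and $\nabla\chi$ converge weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. The limits lie in $H^1(\mathbb R^2)$, obey $h_n^2\Delta\chi+iV\cdot w=0$, and satisfy the two orthogonality conditions. The limiting forms satisfy $\sum_nP_n\le1\le\sum_nK_n$. So at some core there is a nontrivial limit with $P_n-K_n\leq0$. Undoing the integration by parts,
\[
Q(\chi,w):=\int_{\mathbb R^2}|\nabla w+iV\nabla\chi|^2+2\nabla\chi\cdot(iw\cdot\nabla V)+2(V\cdot w)^2-(1-f^2)|w|^2\le0 .
\]

The form $Q$ is continuous for $\nabla\chi\in L^2$ and $w\in H^1$, and smooth compactly supported pairs are dense in this space. For such pairs $Q=\mathcal B(w+i\chi V)$, because $Q$ is the second variation along $e^{it\chi}(V+tw)$ and $V$ is a critical point. Hence $Q\ge0$, and our limit is a null vector of $Q$. Varying $\chi$ gives
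\[
\Delta(\chi+iV\cdot w)=\mathrm{div}\big[(1-f^2)\nabla\chi-2\,iw\cdot\nabla V\big].
\]
The bracket lies in $L^2\cap L^{4/3}$, since $1-f^2$ and $\nabla V$ are in $L^4\cap L^\infty$. By the Calder\'on-Zygmund and Sobolev inequalities, $\chi\in L^4$ after subtracting a constant. Then $\eta=w+i\chi V$ is admissible in Eq.~(\ref{eq:B}). Cutting off at large radius shows that $\mathcal B(\eta)=Q(\chi,w)=0$.

Thus $\eta=b\cdot\nabla V$ for some $b\in\mathbb R^2$, and $V\cdot w=f\,b\cdot\nabla f$. The orthogonality conditions and $f'>0$ force $b=0$. Then $w=-i\chi V$, so $\chi\in H^1$ and $h_n^2\Delta\chi=f^2\chi$. This gives $\chi=0$ and $w=0$, a contradiction. $\square$

\medskip
{\em The reduction.} By the two lemmas and the contraction principle, $\partial_\xi\cE=0$ has a unique small solution $\xi_a\in\mathcal X$. This solution and its first two derivatives in $a$ are $O(\delta)$. Consequently
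\begin{equation}
\label{eq:red}
E_{\rm red}(a):=\cE(a,\xi_a)=\mathrm{const}+2\pi H(a)+O(\eps)\quad\text{in }C^2 .
\end{equation}
The function $E_{\rm red}$ is invariant along $e$ and $a^0$ is nondegenerate. So $E_{\rm red}$ has a critical point $a=a^0+O(\eps)$. We fix this $a$, let $u$ be given by Eq.~(\ref{eq:ansatz}), and put $v=U+w$. We now show that $E'(u)=0$.

Represent a variation $\eta$ of $u$ by $\hat\eta=e^{-i(\chi_a+\chi)}\eta\circ\Gamma_a$. Each $\hat\eta\in H^1$ can be written uniquely as $w'+i\chi'v$ with $\eps^2\Delta\chi'+iU\cdot w'=0$, the mean of $\chi'$ being free. Indeed, this amounts to solving
\[
(-\eps^2\Delta+U\cdot v)\chi'=iU\cdot\hat\eta .
\]
The quadratic form of this operator is bounded below by a multiple of $\eps^2\|\nabla\chi'\|_2^2+\|\chi'\|_2^2$. This follows from Poincar\'e's inequality in the cores and from $\int|w|\chi'^2\lesssim\eps\delta\|\chi'\|_2\|\chi'\|_{H^1}$. In particular $\|\chi'\|_2\lesssim\|\hat\eta\|_2$, and the functionals
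\[
\ell_k(\eta)=\int g_kU\cdot w'=\int g_kU\cdot\hat\eta-\int g_k\chi'\,U\cdot iw
\]
are continuous on $L^2$. Their common kernel is $\mathcal N\oplus\mathbb R\,iu$, where $\mathcal N$ consists of the variations with $\xi'=(\chi',w')\in\mathcal X$.

Since $E'(u)$ vanishes on this kernel, $E'(u)=\sum c_k\ell_k$. Elliptic regularity gives $u\in H^2$. The map $(a,\xi)\mapsto u$ is therefore differentiable into $H^1$ at our point. Let $u_k$ be the derivative of $u$ in $a_k$ along $\xi_a$, and let $\Xi_k=(D\Gamma_a)^{-1}\partial_{a_k}\Gamma_a$. Then
\begin{align}
\hat u_k&=\partial_{a_k}w+iv\,(\partial_{a_k}-\Xi_k\cdot\nabla)(\chi_a+\chi)-\Xi_k\cdot\nabla v\notag\\
&=-\Xi_k\cdot\nabla U+i\beta_kU+O_{L^2}(\delta),
\label{eq:uk}
\end{align}
where $\beta_k$ is real and bounded, and we used Eq.~(\ref{eq:L4}). Hence $\|\hat u_k\|_2\lesssim|\ln\eps|^{1/2}$.

Near its own vortex, $\Xi_k$ is the corresponding unit vector plus $O(s+\eps)$. It vanishes on the other discs. Therefore
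\[
\ell_k(u_l)=-\int g_k\rho\,\Xi_l\cdot\nabla\rho+o(\eps),
\]
which is $-\eps$ times a fixed positive diagonal matrix, plus $o(\eps)$. This matrix is invertible, and $E'(u)u_l=\partial_{a_l}E_{\rm red}=0$. So all $c_k$ vanish, and $u$ is a steady state. We have also shown that
\begin{equation}
\label{eq:split}
H^1=\mathrm{span}\{u_k\}\oplus\mathcal N\oplus\mathbb R\,iu .
\end{equation}

{\em The zeros.} The maximum principle and elliptic estimates give $|u|\le1$ and $|\nabla u|\lesssim1/\eps$. Since $\|w\|_2=o(\eps)$, it follows that $|u\circ\Gamma_a|-\rho\to0$ uniformly. In each magnified core, $u$ converges to $V$ or $\bar V$ up to a constant phase. The convergence holds in $L^2_{\rm loc}$, and hence in $C^1_{\rm loc}$ by elliptic estimates. So $u$ has exactly one zero in each core, of charge $q_n$, and no others. The convergence to $e^{i\Phi_{a^0}}$ follows from Eq.~(\ref{eq:ansatz}).

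\subsubsection{Full NLS: stability}

{\em The two forms.} Write $u_b=\sum b_ku_k$. Since $E'(u)=0$, the Hessian of $\cE$ is the pullback of $E''$. As $\partial_\xi\cE(a,\xi_a)=0$ identically, there are no mixed terms. For $\eta\in\mathcal N$ corresponding to $\xi'$,
\begin{equation}
\label{eq:blockE}
E''(u_b+\eta,u_b+\eta)=E_{\rm red}''(b,b)+\partial_\xi^2\cE(\xi',\xi').
\end{equation}
The first form tends to $2\pi H''$ by Eq.~(\ref{eq:red}). The second is uniformly bounded and coercive by Lemmas~\ref{lem:exp} and~\ref{lem:coer}.

Next, $\Omega(\eta,\eta')=2\int m_a\,i\hat\eta\cdot\hat\eta'$. Equation~(\ref{eq:uk}) and $\|\nabla\rho\|_1=O(\eps)$ give
\[
\Omega(u_k,u_l)=\int m_a\,(\Xi_k\times\Xi_l)\,(\nabla\rho^2\times\nabla\Phi_{a^0})+o(1).
\]
The last factor concentrates at $z_n^0$, with integral $2\pi q_n$. For $\eta\in\mathcal N$ we have $\hat\eta=i\chi'U+O_{L^2}(\eps^{1/2}\|\xi'\|)$. The leading parts of two such variations are $\Omega$-orthogonal. The leading part of $\Omega(u_k,\eta)$ is $-\int m_a\chi'\,\Xi_k\cdot\nabla\rho^2$, and $\|\nabla\rho\|_{4/3}=O(\eps^{1/2})$. Altogether,
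\begin{equation}
\label{eq:blockO}
\Omega(u_b+\eta,u_{b'}+\eta')=2\pi\omega(b,b')+o(1),
\end{equation}
uniformly for bounded $b,b'$ and for $\eta,\eta'\in\mathcal N$ bounded in the norm of $\mathcal X$.

\medskip
{\em Removing the symmetries.} The kernel of $E''$ contains $iu$ and $u_e=-\partial_xu$, and $\Omega(iu,u_e)=0$. Let $\mathcal S$ be the space of variations with $\Omega(iu,\eta)=\Omega(u_e,\eta)=0$, taken modulo $iu$ and $u_e$. Both forms are well defined on $\mathcal S$.

The nonzero eigenvalues of Eq.~(\ref{eq:bdg}) are exactly those of its restriction to $\mathcal S$. In one direction, test with $iu$ and $u_e$. In the other, a solution on $\mathcal S$ satisfies $E''(\eta,\cdot)-\lambda\Omega(\eta,\cdot)=\Omega(\eta_0,\cdot)$ for some combination $\eta_0$ of $iu$ and $u_e$. Then $\eta+\eta_0/\lambda$ solves Eq.~(\ref{eq:bdg}).

The first constraint is $\mathcal M(\eta):=\int h^2u\cdot\eta=0$. Since $\int m_a$ does not depend on $a$,
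\[
\mathcal M(u_k)=\frac12\int\partial_{a_k}m_a\,(|v|^2-1)+\int m_a\,v\cdot\partial_{a_k}w=O(\eps^2|\ln\eps|).
\]
On the other hand, the pair $(0,\eps U)$ lies in $\mathcal X$, has bounded norm, and has $\mathcal M\gtrsim\eps$. So we can correct each $u_k$ by an element of $\mathcal N$ of norm $O(\eps|\ln\eps|)$ to obtain $\mathcal M=0$.

For the second constraint, fix $b^0$ with $\omega(e,b^0)\ne0$. For $b\in\mathcal K$ and $\eta\in\mathcal N$, Eq.~(\ref{eq:blockO}) shows that the constraint is met by adding an $o(1)$ multiple of the corrected $u_{b^0}$.

By Eq.~(\ref{eq:split}), $\mathcal S$ is thus parametrized by pairs $(b,\xi')$ with $b\in\mathcal K$ and $\xi'\in\mathcal X\cap\ker\mathcal M$. In these coordinates, and in operator norm,
\begin{equation}
\label{eq:final}
E''=\begin{pmatrix}2\pi H''&0\\0&\partial_\xi^2\cE\end{pmatrix}+o(1),\qquad
\Omega=\begin{pmatrix}2\pi\omega&0\\0&0\end{pmatrix}+o(1).
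\end{equation}

{\em Location of the eigenvalues.} On any fixed disc $|\lambda|\le M$, the lower block of $E''-\lambda\Omega$ is uniformly invertible for small $\eps$. Eliminating $\xi'$ leaves a matrix on $\mathcal K$ that is analytic in $\lambda$ and converges uniformly to $2\pi(H''-\lambda\omega)$. By Hurwitz's theorem, the zeros of its determinant converge, with multiplicities, to the internal eigenvalues. This proves (a).

If $a^0$ is strongly stable, there is exactly one zero near each internal eigenvalue, and there are no others in the disc. The symmetry $\lambda\to-\bar\lambda$ puts these zeros on the imaginary axis.

It remains to exclude large unstable eigenvalues. Let $\re\lambda\neq0$, with eigenvector $\eta=(b,\xi')$. In the identity $E''(\eta,\bar\eta)=\lambda\Omega(\eta,\bar\eta)$, the left side is real and $\Omega(\eta,\bar\eta)$ is imaginary, so both vanish. Equation~(\ref{eq:final}) and coercivity then give $\|\xi'\|\lesssim|b|$, and in particular $b\neq0$. Since $\omega$ is nondegenerate on $\mathcal K$, there is a unit vector $b'$ with $|\omega(b,b')|\gtrsim|b|$. Testing with $(b',0)$ gives $|\lambda|\lesssim1$. All eigenvalues off the imaginary axis therefore lie in a fixed disc, where they were excluded above. This proves (b) and completes the proof of Theorem~\ref{thm:pde}.

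\section{Conclusions and Outlook}
\label{sec:conclu}

We have shown that the number of vortices in a spectrally stable steady state on a torus is unbounded, whatever the aspect ratio. Hermite chains are stable on every torus when a strong supercurrent has a suitable direction, and Eq.~(\ref{eq:nu}) gives their limiting spectrum. Zigzag chains are stable on thick tori with at most one winding. Both families persist, with their stability, in the full NLS equation.

Theorem~\ref{thm:pde} also accounts for the convergence of BdG eigenvalues to point-vortex eigenvalues observed in Ref.~\cite{source}. That work reported a quadrupole (Q2) that appears stable in the NLS equation at $\mu=1$, although it is unstable in the reduced model. Wherever this equilibrium is nondegenerate and unstable, the NLS branch constructed here is unstable for large $\mu$.

Our results have limitations. The thresholds on $|W|$, $1-\alpha$ and $\mu$ are not explicit, and $\mu$ is taken large after the other parameters are fixed. The stability is spectral. The energy is indefinite at these states, and we make no claim about nonlinear stability over infinite times.

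Several questions remain open. One is whether stable states with arbitrarily many vortices exist on a fixed torus with bounded windings. Another is how far the two families can be continued toward the moderate windings, aspect ratios and chemical potentials that are accessible to experiments. The positions and frequencies found here provide starting points for such a continuation.

\end{document}
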